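\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{deformation}{Deformation Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Orbits of Families of Lipschitz Flows\\
on Subcartesian and Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every orbit of an arbitrary family of Lipschitz flows on a subcartesian space,
or on a finite-dimensional metric space, is shown to be a topological manifold.
Its charts and their inverses are H\"older continuous with every exponent less
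than one. This removes the smoothness assumption from the orbit theorems of
Sussmann, Stefan and \'Sniatycki.

The result applies to locally Lipschitz vector fields on $\R^n$, with no
condition on their brackets. For these, the orbits also coincide with the sets
reachable by measurable controls. This answers two questions of Montanari and
Morbidelli, the first in the topological category.
\end{abstract}

\noindent\textbf{Contents}

\medskip

1. Introduction

2. Lipschitz flows

3. Local structure of orbits

4. Construction of charts

5. Orbits as manifolds

6. Lipschitz vector fields

\section{Introduction}

The problem studied here comes from control theory and from the geometry of
singular spaces. An orbit of a family of vector fields consists of the points
that can be reached from a given one by following the fields, one at a time,
forwards or backwards. Sussmann, \cite{sussmann}, and Stefan, \cite{stefan},
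proved that on a manifold the orbits are immersed submanifolds; Stefan's
theorem covers fields of class $C^1$. \'Sniatycki, \cite{sniatycki}, proved
that the orbits of a locally complete family of smooth vector fields on a
subcartesian space are smooth manifolds, and deduced the same for an arbitrary
smooth family. In all these proofs the charts come from the inverse function
theorem, applied to a composition of flows.

A vector field needs only to be locally Lipschitz in order to have a flow, and
hence orbits. In this generality the orbits have been described under
additional hypotheses. Simi\'c, \cite{simic}, and Rampazzo, \cite{rampazzo},
treated involutive distributions of constant rank. Montanari and Morbidelli,
\cite{MM}, allowed the rank to vary, under a quantitative involutivity
condition, and obtained orbits of class $C^{1,1}$. Feleqi, Gupta and Rampazzo,
\cite{FGR}, proved a non-smooth Rashevskii--Chow theorem under a bracket
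generating condition. The orbit theorem of Boutaib, \cite{boutaib}, requires
fields of class $\mathrm{Lip}$-$\gamma$ with $\gamma>1$, which are $C^1$. In
\cite[Remark 1.2 (c), (a)]{MM} it is asked whether every orbit of a finite
family of locally Lipschitz vector fields is a submanifold, and whether
measurable controls lead to the same orbits as piecewise integral curves. To
our knowledge both questions have remained open.

In this paper we prove an orbit theorem that needs neither differentiability of
the flows nor local embeddings of the space into $\R^n$. We work on a locally
metric space $S$; subcartesian spaces and metric spaces are examples. A
Lipschitz flow on $S$ is a local flow $(t,x)\mapsto\varphi_t(x)$ that is
locally Lipschitz. The orbit of a family $\F$ of such flows through $x$ is the
set $M$ of all points
\[
\varphi^l_{t_l}\circ\dots\circ\varphi^1_{t_1}(x),\qquad
\varphi^1,\dots,\varphi^l\in\F .
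\]
It carries the usual orbit topology. In Section 2 we define the rank of $M$ and
show that it is at most the covering dimension of any neighbourhood in $S$ of a
point of $M$. In particular, the rank is finite if $S$ is subcartesian.

\begin{main}
Let $M$ be an orbit of an arbitrary family of Lipschitz flows on a locally
metric space $S$. If the rank $k$ of $M$ is finite, then $M$ is a topological
manifold of dimension $k$, and its inclusion into $S$ is locally an embedding.
It has charts which, together with their inverses, are H\"older continuous with
every exponent less than one.

The charts can be chosen bi-Lipschitz if $k\le2$. If $S$ is subcartesian and
the flows are of class $C^q$, $1\le q\le\infty$, then $M$ is a $C^q$ manifold
and its inclusion is of class $C^q$.
\end{main}

The case $q=\infty$ is the theorem of \cite{sniatycki}. The hypothesis on the
rank cannot be weakened, because an orbit of infinite rank is never a
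finite-dimensional manifold. Orbits of Lipschitz vector fields need not be
$C^1$ submanifolds, even in $\R^3$. We do not know whether bi-Lipschitz charts
exist when $k\ge3$.

The proof begins, as in \cite{sussmann}, with a composition of flows of maximal
rank. This map may fail to be injective on every open set. A degree argument
shows that its image is nevertheless a neighbourhood in the orbit. Transporting
it by the flows, we find that at every point and every small scale the orbit is
close to a uniformly bi-Lipschitz image of a Euclidean ball. The use of
homogeneity to spread regularity from a single point is familiar from work on
$C^1$-homogeneous sets, \cite{RSS}.

We then construct a chart by successive corrections at decreasing scales. This
scheme is due to Reifenberg, \cite{reifenberg}, and, for metric spaces, to
Cheeger and Colding, \cite{CC}. Their approximations are almost isometric and
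can be averaged. Ours are only bi-Lipschitz, and we replace averaging by
Sullivan's deformation theorem, \cite{sullivan}, \cite{TV}, which is the one
deep result that we use. Gluing by deformation theorems is also the method of
Perelman's stability theorem, see \cite{kapovitch}; a Lipschitz version of his
gluing theorem is given in \cite{alattar}.

The last section contains the answers to the questions of \cite{MM}.

\section{Lipschitz flows}

In this section we define orbits and their rank. We write $B_r$ and $\bar B_r$
for the open and closed Euclidean balls of radius $r$ about the origin,
$B(x,r)$ for an open ball in a metric space, and $\Hm^m$ for the
$m$-dimensional Hausdorff measure. An inequality $|h-\id|\le\delta$ is meant at
all points of the domain of $h$. We shall use the following consequence of
Brouwer's fixed point theorem: for a continuous map $F:\bar B_s\to\R^m$,
\begin{equation}\label{brouwer}
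|F-\id|\le s/2\quad\text{implies}\quad F(\bar B_s)\supseteq\bar B_{s/2}.
\end{equation}

A \emph{locally metric space} is a Hausdorff space $S$ covered by open sets
$U$, each with a metric $d$ inducing its topology, such that these metrics are
locally bi-Lipschitz equivalent on overlaps. We call the sets $U$ metric
neighbourhoods. Locally Lipschitz maps between such spaces are defined in the
obvious way. A subcartesian space is a Hausdorff differential space locally
diffeomorphic to subsets of Cartesian spaces. Its transition maps are locally
restrictions of smooth maps, so it is a locally metric space.

A \emph{Lipschitz flow} on $S$ is a locally Lipschitz map
$(t,x)\mapsto\varphi_t(x)\in S$, defined on an open subset of $\R\times S$,
with the following properties. For each $x$, the point $\varphi_t(x)$ is
defined for $t$ in an interval $I_x\ni0$, and $\varphi_0(x)=x$. For $t\in I_x$
we have $I_{\varphi_t(x)}=I_x-t$ and
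$\varphi_s(\varphi_t(x))=\varphi_{s+t}(x)$.

By Gronwall's inequality, the flow of a locally Lipschitz vector field on a
smooth manifold is a Lipschitz flow. So is the flow of a vector field on a
subcartesian space in the sense of \cite{sniatycki}, since in charts it is
locally the restriction of a smooth map; see \cite[Section 4]{sniatycki} and
\cite{KL}.

Fix a family $\F$ of Lipschitz flows on $S$. A \emph{word} with parameter
$u\in\R^m$ is a family of partially defined maps
\[
g_u=\varphi^l_{t_l(u)}\circ\dots\circ\varphi^1_{t_1(u)},
\]
where $\varphi^i\in\F$ and the $t_i$ are affine functions on $\R^m$. The map
$(u,x)\mapsto g_u(x)$ has an open domain and is locally Lipschitz. Each $g_u$
is a locally bi-Lipschitz homeomorphism between open subsets of $S$. Inverses,
compositions and affine reparametrizations of words are words. A word with
$m=0$ is called constant.

Let $M$ be an orbit of $\F$. A \emph{plot} of $M$ is the restriction to an open
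set of a map $u\mapsto g_u(x)$, where $g_u$ is a word and $x\in M$. The
\emph{orbit topology} $\T$ is the finest topology on $M$ for which all plots
are continuous, \cite{sussmann}, \cite{sniatycki}. It is path connected, and it
is Hausdorff because the inclusion of $M$ into $S$ is continuous. Constant
words restrict to homeomorphisms between $\T$-open sets, and any point of $M$
is carried to any other by a constant word. If $\sigma(u)=g_u(x)$ is a plot and
$\sigma(u_0)=y$, then, with $h_u=g_u\circ g_{u_0}^{-1}$,
\begin{equation}\label{normal}
\sigma(u)=h_u(y),\qquad h_{u_0}=\id\ \text{ near }y .
\end{equation}

A plot $\rho$ defined near $0\in\R^m$ is a \emph{regular $m$-plot at}
$p=\rho(0)$ if, for some $c>0$,
\begin{equation}\label{regular}
d(\rho(u),\rho(v))\ge c|u-v|-o(|u|+|v|)\qquad\text{as }u,v\to0 .
\end{equation}
This condition does not depend on the metric neighbourhood of $p$, and it is
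preserved by constant words. Hence regular $m$-plots exist at all points of $M$
or at none. The \emph{rank} of $M$ is the supremum of the numbers $m$ for which
they exist.

\begin{lemma}\label{test}
Let $\rho$ be a regular $m$-plot at $p\in U$, where $U$ is a metric
neighbourhood. There is a constant $C$ such that, for every $\kappa>0$ and all
sufficiently small $s$, some $C$-Lipschitz map $f:U\to\R^m$ satisfies
$|f\circ\rho-\id|\le\kappa s$ on $\bar B_s$.
\end{lemma}

\begin{proof}
Let $C_1$ be a Lipschitz constant of $\rho$ near $0$. Put $C=2\sqrt m/c$ and
$\varepsilon=\kappa/(CC_1+1)$, and let $Y$ be a maximal
$\varepsilon s$-separated subset of $\bar B_s$. For small $s$, inequality
(\ref{regular}) shows that the restriction of $\rho$ to $Y$ has a
$(2/c)$-Lipschitz inverse. Extending each coordinate of this inverse by
McShane's formula, we obtain a $C$-Lipschitz map $f$ on $U$. Every
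$u\in\bar B_s$ is within $\varepsilon s$ of $Y$, so
$|f(\rho(u))-u|\le(CC_1+1)\varepsilon s$.
\end{proof}

\begin{proposition}\label{dimension}
Let $\rho$ be a regular $m$-plot, $m\ge1$. There is $c'>0$ such that, for all
small $s$, the compact set $\rho(\bar B_s)$ has covering dimension at least
$m$, and $\Hm^m(\rho(\bar B_s))\ge c's^m$. Consequently, the rank of $M$ is at
most the covering dimension of any neighbourhood in $S$ of a point of $M$. If
$(M,\T)$ is an $n$-dimensional manifold, the rank is at most $n$.
\end{proposition}

\begin{proof}
Take $f$ from Lemma \ref{test} with $\kappa=1/4$. By (\ref{brouwer}), $f$ maps
$\rho(\bar B_s)$ onto a set containing $\bar B_{s/2}$, which gives the bound on
the measure. Again by (\ref{brouwer}), every continuous map
$\rho(\bar B_s)\to\R^m$ within $s/4$ of $f$ has a zero. On a compact metric
space of dimension less than $m$, a map to $\R^m$ can be uniformly approximated
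by maps without zeros, \cite[Theorem VI 1]{HW}. This gives the bound on the
dimension.

The last two assertions follow, because regular $m$-plots exist at every point
of $M$, and because $\T$ agrees with the topology of $S$ on the $\T$-compact
set $\rho(\bar B_s)$.
\end{proof}

A regular plot of maximal dimension need not provide a chart.

\begin{example}
Let $c:\R\to\R$ be a primitive of the characteristic function of a Cantor set
of positive measure. Consider the Lipschitz flows on $\R^2$ given by
\[
\varphi^1_t(x,y)=(x+t,y),\qquad \varphi^2_t(x,y)=(x+t,\,y+c(x+t)-c(x)).
\]
The plot $(s,t)\mapsto\varphi^2_t(\varphi^1_s(0))=(s+t,\,c(s+t)-c(s))$ has an
invertible derivative on a set of positive measure. It is not injective on any
open set, because $c$ is locally constant on a dense open set.
\end{example}

\section{Local structure of orbits}

In this section $M$ is an orbit of finite rank $k$, and $U$ is a metric
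neighbourhood of a point $p\in M$. We show that the image of a regular $k$-plot
at $p$ is a neighbourhood of $p$ in $M$.

\begin{lemma}\label{jacobian}
Let $\tau$ be a plot with domain in $\R^{k+1}$ and values in $U$, and let
$\Phi:U\to\R^{k+1}$ be Lipschitz. Then $\det D(\Phi\circ\tau)=0$ almost
everywhere. If $k=0$, then $M=\{p\}$.
\end{lemma}

\begin{proof}
By Rademacher's theorem, $\Phi\circ\tau$ is differentiable almost everywhere.
If its derivative $D$ at $z$ were invertible, the inequality
\[
\mathrm{Lip}(\Phi)\,d(\tau(z+u),\tau(z+v))\ge|D(u-v)|-o(|u|+|v|)
\]
would make $u\mapsto\tau(z+u)$ a regular $(k+1)$-plot. For $k=0$, take
$\Phi=d(\cdot,p)$ and $\tau(t)=\varphi_t(p)$. It follows that every
$\varphi\in\F$ fixes $p$ for small $t$, and hence for all $t$.
\end{proof}

Assume from now on that $k\ge1$. Let $\rho$ be a regular $k$-plot at $p$. By
(\ref{normal}) we may write $\rho(u)=g_u(p)$, with $g_0=\id$ near $p$. Choose
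$L_0\ge1$, a ball $V=B(p,\varrho)$ in $U$, and $0<R<\varrho/(3L_0)$ such that
the following conditions hold.
\begin{description}
\item[3.1.] For $u\in\bar B_R$ and $y\in V$, the points $g_u^{\pm1}(y)$ are
defined and lie in $U$. They depend $L_0$-Lipschitz continuously on each of $u$
and $y$, and $g_0^{\pm1}(y)=y$.
\item[3.2.] Inequality (\ref{regular}) holds with $c=1/L_0$, and
$d(\rho(u),p)\ge|u|/L_0$ for $u\in\bar B_R$.
\end{description}
The map $g_u^{\pm1}$ moves each point of $V$ by at most $L_0|u|$. Hence a
composition of at most three of these maps takes $p$ into $V$. We set
\[
R'=R/(4L_0^2),\qquad Z=\rho(\bar B_R),\qquad N=Z\cap B(p,R'/L_0).
\]
By 3.2, every point of $N$ is of the form $\rho(u)$ with $|u|<R'$.

The next lemma takes the place of the constant rank theorem. Its proof is a
form of the homotopy formula for currents, \cite[4.1.9, 4.1.14]{federer}.

\begin{lemma}\label{degree}
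Let $0<r\le R$, and let $\tau$ be a plot with values in $U$, defined near the
cylinder $\bar B_r\times[0,1]$. Suppose that $\tau(u,0)=\rho(u)$ for $|u|\le r$
and that $\tau(u,\lambda)\ne p$ for $|u|=r$ and $0\le\lambda\le1$. Then
$\tau(u,1)=p$ for some $u\in\bar B_r$.
\end{lemma}

\begin{proof}
Suppose not. By compactness, for all small $s\in(0,r)$ we have
$d(\tau,p)\ge s/L_0$ on the top and on the side of the cylinder. Fix such an
$s$ for which Lemma \ref{test} provides a map $f$ with $\kappa=1/(4L_0^2)$. Let
$\theta\in C^\infty(\R)$ be equal to $1$ on $(-\infty,s/(2L_0)]$ and to $0$ on
$[s/L_0,\infty)$. Let $\chi\in C^\infty(\R^k)$ have support in $B_{\kappa s}$
and integral $1$. Consider the form and the Lipschitz map
\[
\Omega=\theta(t)\chi(y)\,dy_1\wedge\dots\wedge dy_k\ \text{ on }\R^k\times\R,
\qquad \Psi=(f,d(\cdot,p))\circ\tau .
\]
By Lemma \ref{jacobian}, $\Psi^*d\Omega=0$ almost everywhere. Stokes' theorem
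for Lipschitz maps shows that the integral of $\Psi^*\Omega$ over the boundary
of the cylinder is zero. The top and the side contribute nothing, so
\begin{equation}\label{bottom}
\int_{B_r}\theta\big(d(\rho(u),p)\big)\,\chi\big(f(\rho(u))\big)\,
\det D(f\circ\rho)(u)\,du=0 .
\end{equation}
If $|u|\ge s$, the first factor vanishes by 3.2. If $|u|<s$ and the second
factor is non-zero, then $|u|\le2\kappa s$, so $d(\rho(u),p)\le s/(2L_0)$ and
the first factor is $1$. Thus the left-hand side of (\ref{bottom}) equals
$\int_{B_s}\chi(f\circ\rho)\det D(f\circ\rho)$. On $\partial B_s$, the linear
homotopy from $f\circ\rho$ to the identity avoids $B_{3s/4}$, which contains
the support of $\chi$. By the degree formula this integral is $1$, a
contradiction.
\end{proof}

\begin{lemma}\label{product}
If $|u|,|v|\le R'$, then $g_u^{\pm1}(\rho(v))\in Z$.
\end{lemma}

\begin{proof}
Put $h_\lambda=g_{\lambda u}^{\pm1}\circ g_{\lambda v}$ and
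$\tau(w,\lambda)=h_\lambda^{-1}(\rho(w))$. This is a plot defined near
$\bar B_R\times[0,1]$, and on this cylinder
$d(\tau(w,\lambda),\rho(w))\le2L_0R'<R/L_0$. By 3.2, $\tau(w,\lambda)\ne p$ for
$|w|=R$. Lemma \ref{degree} gives $w\in\bar B_R$ such that
$\rho(w)=h_1(p)=g_u^{\pm1}(\rho(v))$.
\end{proof}

\begin{proposition}\label{open}
The set $N$ is $\T$-open, and on $Z$ the topology $\T$ is that of the metric
$d$.
\end{proposition}

\begin{proof}
The second assertion holds because $Z$ is $\T$-compact and its inclusion into
$S$ is continuous. For the first, let $\sigma$ be a plot with
$\sigma(s_0)=y\in N$. Write $y=\rho(u)$ with $|u|<R'$. By (\ref{normal}),
$\sigma(s)=h_s(y)$ with $h_{s_0}=\id$ near $y$. The word
$\tilde h_s=g_u^{-1}\circ h_s\circ g_u$ is the identity near $p$ for $s=s_0$.
Choose $r\le R'$ so small that $\tilde h_{s_0}$ is the identity near
$\rho(\bar B_r)$.

For $s$ close to $s_0$, the plot
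\[
\tau(w,\lambda)=\tilde h_{s_0+\lambda(s-s_0)}^{-1}(\rho(w))
\]
is defined near $\bar B_r\times[0,1]$, and it converges to $\rho(w)$ uniformly
as $s\to s_0$. Hence Lemma \ref{degree} applies, and $\tilde h_s(p)=\rho(v)$
for some $|v|\le r$. By Lemma \ref{product}, $\sigma(s)=g_u(\rho(v))\in Z$. By
continuity, $\sigma(s)\in N$ for $s$ near $s_0$. Thus $\sigma^{-1}(N)$ is open
for every plot $\sigma$.
\end{proof}

We say that a metric space $X$ has \emph{approximate charts of dimension $k$}
near $p$ if there are $L\ge1$, $r_0>0$, a neighbourhood $A_0$ of $p$, and maps
$\psi_a:\bar B_{r_0}\to X$, where $a\in A_0$ and $\bar B_{r_0}\subset\R^k$,
with the following properties.
\begin{description}
\item[A1.] $\psi_a$ is $L$-Lipschitz, $\psi_a(0)=a$, and
$d(\psi_a(u),a)\ge|u|/L$.
\item[A2.] $d(\psi_a(u),\psi_a(v))\ge|u-v|/L-\omega(s)$ for $|u|,|v|\le s$,
where $\omega$ does not depend on $a$, and $\omega(s)/s\to0$ as $s\to0$.
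\item[A3.] The image of $\psi_a$ contains $B(a,r_0/L)$.
\item[A4.] $\psi_a\to\psi_p$ uniformly as $a\to p$.
\end{description}
The maps $\psi_a$ are not required to be injective.

\begin{theorem}\label{approximate}
The metric space $Z$ has approximate charts of dimension $k$ near $p$.
\end{theorem}

\begin{proof}
Put $L=L_0^2$, $r_0=R'/2$ and $A_0=Z\cap B(p,R'/(2L_0))$. For $a\in A_0$,
choose $u_a\in\bar B_R$ with $\rho(u_a)=a$. By 3.2,
$|u_a|\le L_0d(a,p)<R'$. Define $\psi_a=g_{u_a}\circ\rho$ on $\bar B_{r_0}$. By
Lemma \ref{product} it takes values in $Z$.

By 3.1, $g_{u_a}$ is $L_0$-bi-Lipschitz on $Z$, so A1 and A2 follow from 3.2.
Property A4 follows from $d(\psi_a(v),\psi_p(v))\le L_0|u_a|\le Ld(a,p)$.
Finally, let $y\in Z$ and $d(y,a)<r_0/L$. Then $y\in N$, and Lemma
\ref{product} gives $g_{u_a}^{-1}(y)=\rho(v)$ for some $v\in\bar B_R$. Since
$g_{u_a}^{-1}(a)=p$, we have $|v|\le L_0d(\rho(v),p)\le Ld(y,a)<r_0$. Hence
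$y=\psi_a(v)$, which proves A3.
\end{proof}

\section{Construction of charts}

In this section we show that approximate charts give rise to a true chart. No
flows are involved. We call a map locally $K$-bi-Lipschitz if every point has a
neighbourhood on which it is $K$-bi-Lipschitz.

The following theorem is due to Sullivan, \cite{sullivan}. For detailed proofs,
with the control of the constants, see Tukia and V\"ais\"al\"a,
\cite[Section 3]{TV}, and Luukkainen, \cite{luukkainen}. It holds in every
dimension.

\begin{deformation}
Let $W\subseteq\R^k$ be open, $C\subset W$ compact, and $C'$ a compact
neighbourhood of $C$ in $W$. In the space of embeddings $W\to\R^k$, with the
compact-open topology, the inclusion has a neighbourhood on which there is a
continuous deformation $(h,t)\mapsto h_t$, $0\le t\le1$, through embeddings,
such that
\[
h_0=h,\qquad h_1=\id\text{ on }C,\qquad h_t=h\text{ outside }C',\qquad
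\id_t=\id .
\]
If $h$ is locally $K$-bi-Lipschitz, then $h_t$ is locally $\hat K$-bi-Lipschitz,
where $\hat K$ depends only on $K$, $k$, $W$, $C$ and $C'$.
\end{deformation}

For $P\subseteq\R^k$ we denote by $P^\mu$ the open $\mu$-neighbourhood of $P$.

\begin{lemma}\label{extension}
Given $k$, $\ell$, $\mu$ and $K$, there is $K^*$ with the following property.
For every $\eta>0$ there is $\delta>0$ such that, if $P\subseteq B_\ell$ and
$h:P^\mu\to\R^k$ is locally $K$-bi-Lipschitz with $|h-\id|\le\delta$, then $h$
agrees on $P$ with a $K^*$-bi-Lipschitz homeomorphism $H$ of $\R^k$ satisfying
$|H-\id|\le\eta$.
\end{lemma}

\begin{proof}
By invariance of domain, $h$ is a local homeomorphism. We show that it is
injective on $P^{\mu/2}$ if $\delta<\mu/(4K^2)$. Let $u,v\in P^{\mu/2}$ and
$h(u)=h(v)$, so that $|u-v|\le2\delta$. Lifting through $h$ increases lengths
by a factor of at most $K$. Hence every path of length less than $\mu/(2K)$
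starting at $h(u)$ has a lift starting at $u$. Lifting radii, we obtain a
continuous right inverse of $h$ on $B(h(u),\mu/(2K))$ which takes $h(u)$ to
$u$. The image of the segment $[u,v]$ has length at most $2K\delta$, so it lies
in this ball. Uniqueness of lifts gives $u=v$.

Fix a grid of closed cubes of diameter $\mu/4$. Let $C$ be the union of the
cubes meeting $P$, let $W=C^{\mu/4}\subseteq P^{\mu/2}$, and let $C'$ be the
closure of $C^{\mu/8}$. Only finitely many triples $(W,C,C')$ arise for given
$k,\ell,\mu$. For small $\delta$, apply the Deformation Theorem to the
restriction of $h$ to $W$. The deformation has compact support, so
$h_1(W)=h(W)$. Define $H=h\circ h_1^{-1}$ on $h(W)$, and $H=\id$ outside
$h(C')$. This is a homeomorphism of $\R^k$, equal to $h$ on $C$. It is locally,
and therefore globally, $K\hat K$-bi-Lipschitz. Moreover,
$|H-\id|\le\max_{C'}|h-h_1|$, which tends to $0$ with $\delta$ by continuity of
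the deformation.
\end{proof}

For the rest of this section $X$ is a metric space with approximate charts
$\psi_a$ of dimension $k\ge1$ near $p$. To work \emph{in units of $r$} means to
replace $d$ by $d/r$ and $\psi_a(u)$ by $\psi_a(ru)$. Properties A1--A3 are
preserved, with the same $L$. As $r\to0$, the domains of the maps $\psi_a$
exhaust $\R^k$, and the error in A2 tends to $0$ uniformly on bounded sets.

\begin{lemma}\label{transition}
Let $\ell\ge1$ and $\varepsilon>0$. For all sufficiently small $r$, the
following holds in units of $r$. If $a,e\in A_0$ and $d(a,e)\le\ell$, there is
an $L^2$-bi-Lipschitz map $\tau:\bar B_\ell\to\R^k$ such that
$d(\psi_a(\tau(v)),\psi_e(v))\le\varepsilon$ for all $v\in\bar B_\ell$.
\end{lemma}

\begin{proof}
By A3 and A1 we can choose $\tau_0(v)$ with $\psi_a(\tau_0(v))=\psi_e(v)$ and
$|\tau_0(v)|\le L(L+1)\ell$. By A1 and A2,
\[
L^{-2}|v-v'|-\varepsilon'\le|\tau_0(v)-\tau_0(v')|\le L^2|v-v'|+\varepsilon',
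\]
where $\varepsilon'\to0$ as $r\to0$, uniformly in $a$ and $e$. By the diagonal
argument of Arzel\`a and Ascoli, a bounded sequence of such maps with
$\varepsilon'\to0$ has a subsequence converging uniformly to an
$L^2$-bi-Lipschitz map. Hence, for small $r$, the map $\tau_0$ is within
$\varepsilon/L$ of an $L^2$-bi-Lipschitz map $\tau$.
\end{proof}

We shall attach to points $a\in A_0$ homeomorphisms $\beta_a$ of $\R^k$. The
map $\psi_a\circ\beta_a$ is to be regarded as an approximation, near $a$, to
the inverse of the chart that we are looking for. In units of $r$, the map
$\beta_a$ is replaced by $\beta_a/r$.

We say that $\beta_a$ and $\beta_b$ are \emph{$(K,\eta)$-compatible at
$w\in\R^k$} if $\beta_b\circ\beta_a^{-1}$ is $K$-bi-Lipschitz near
$\beta_a(w)$, and the points $\psi_a(\beta_a(w))$ and $\psi_b(\beta_b(w))$ are
defined and at distance at most $\eta$. This relation is symmetric. It is also
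transitive, with the constants $K$ multiplied and the errors $\eta$ added. For
$A\subseteq A_0$, a family $(\beta_a)_{a\in A}$ is a \emph{$(K,\eta)$-atlas at
scale $r$} if $\beta_a$ and $\beta_b$ are $(K,\eta r)$-compatible at $w$
whenever $d(a,b)\le r$ and $|\beta_a(w)|\le r$.

The next lemma passes from one scale to a much smaller one. It is essential
that $K$ does not increase, and that $\Gamma$ does not depend on the ratio
$\Lambda$ of the scales. We put $\kappa=1/(10L)$.

\begin{lemma}\label{refine}
There are $K,\Gamma\ge1$, $\Lambda_0\ge2\Gamma$ and $\delta\in(0,\kappa]$,
depending only on $k$ and $L$, and for every $\eta>0$ there is $r(\eta)>0$,
with the following property. Let $A\subseteq A_0$, $r\le r(\eta)$ and
$\Lambda\ge\Lambda_0$, and let $(\beta_a)_{a\in A}$ be a
$(K,\delta/\Lambda)$-atlas at scale $\Lambda r$. Then there are
$\Gamma$-bi-Lipschitz homeomorphisms $J_a$ of $\R^k$, with
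$|J_a-\id|\le\kappa r$, such that $(J_a\circ\beta_a)_{a\in A}$ is a
$(K,\eta)$-atlas at scale $r$.
\end{lemma}

\begin{proof}
We work in units of $r$. All points at which a map $\psi_a$ is evaluated below
lie in a ball whose radius depends only on $k$ and $L$. For a number
$\varepsilon\in(0,1)$ to be chosen at the end, we take $r$ so small that this
ball lies in the domain of every $\psi_a$, and that on it
\begin{equation}\label{coarse}
|u-v|\le L\big(d(\psi_a(u),\psi_a(v))+\varepsilon\big).
\end{equation}

\emph{The net.} Put $t_0=L+3$, and let $E$ be a maximal $1$-separated subset of
$A$. By A3 and A1, the points of $E$ within $4t_0$ of a point $a\in A$ are
images under $\psi_a$ of a $(1/L)$-separated subset of $\bar B_{4Lt_0}$. Their
number is therefore at most some $m=m(k,L)$. By removing maximal subsets
successively, we partition $E$ into classes $E_1,\dots,E_m$ in each of which
distinct points are more than $4t_0$ apart. For $0\le c\le m$ put
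\[
E_{\le c}=E_1\cup\dots\cup E_c,\qquad \mu=\frac1{3m},\qquad t_c=t_0-3c\mu,
\qquad \ell_c=Lt_0+m+1-c .
\]
We require $\Lambda_0\ge\max(\ell_0,2t_0)$.

\emph{The induction.} We modify the family $(\beta_a)$ in $m$ steps. After $c$
steps it will satisfy the following two conditions for all $a,b\in A$.
\begin{description}
\item[$(C_c)$] If $d(a,b)<2t_0$ and $|\beta_a(w)|\le\ell_c$, then $\beta_a$ and
$\beta_b$ are $(\tilde K_c,\delta_c)$-compatible at $w$.
\item[$(F_c)$] If $\psi_a(\beta_a(w))$ is defined and is at distance less than
$t_c$ from each of $a$, $b$ and $E_{\le c}$, then $\beta_a$ and $\beta_b$ are
$(K_c,\eta_c)$-compatible at $w$.
\end{description}
The constants in $(C_c)$ are inherited from the given atlas, while those in
$(F_c)$ will be independent of it. All the errors will be less than $1$.
Condition $(C_0)$ holds with $\tilde K_0=K$ and $\delta_0=\delta$. Condition
$(F_0)$ is empty, and we put $K_0=1$.

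Assume $(C_c)$ and $(F_c)$, and let $a\in A$. If no point $e\in E_{c+1}$
satisfies $d(a,e)<2t_0$, put $J=\id$. Otherwise this point $e$ is unique. By
$(C_c)$ and A1, the map $\beta_e\circ\beta_a^{-1}$ takes $B_{Lt_0}$ into
$B_\ell$, where $\ell=L(L^2t_0+2t_0+2)$. Take $\tau$ from Lemma
\ref{transition}, and define
\[
f=\tau\circ\beta_e\circ\beta_a^{-1}\quad\text{on }B_{Lt_0}.
\]
By $(C_c)$ and (\ref{coarse}), $f$ is locally $L^2\tilde K_c$-bi-Lipschitz and
$|f-\id|\le L(\delta_c+2\varepsilon)$. For $t\le t_0$, consider the open
subsets of $B_{Lt_0}$ given by
\begin{align*}
P_a(t)&=\{u\mid d(\psi_a(u),a)<t,\ \dist(\psi_a(u),E_{\le c})<t\},\\
Q_a(t)&=\{u\mid d(\psi_a(u),a)<t,\ d(\psi_a(u),e)<t\}.
\end{align*}
Since $\psi_a$ is $L$-Lipschitz, $P_a(t-\mu)^{\mu/L}\subseteq P_a(t)$, and
similarly for $Q_a$.

On $P_a(t_c)\cap Q_a(t_c)$, condition $(F_c)$ applies to $a$ and $e$. There,
$f$ is locally $L^2K_c$-bi-Lipschitz and $|f-\id|\le L(\eta_c+2\varepsilon)$.
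Lemma \ref{extension} gives a $K_c^*$-bi-Lipschitz homeomorphism $H$ of $\R^k$
such that
\[
H=f\ \text{ on }P_a(t_c-\mu)\cap Q_a(t_c-\mu),\qquad |H-\id|\le\eta_c^* .
\]
Here $K_c^*$ depends only on $K_c$, $k$ and $L$, and $\eta_c^*$ can be
prescribed, provided that $\eta_c$ and $\varepsilon$ are small enough.

The formulas
\[
h=\id\ \text{ on }P_a(t_c-\mu),\qquad h=H^{-1}\circ f\ \text{ on }Q_a(t_c-\mu)
\]
agree on the overlap. They define a locally $K_c^*L^2\tilde K_c$-bi-Lipschitz
map with $|h-\id|\le\eta_c^*+L(\delta_c+2\varepsilon)$. A second application of
Lemma \ref{extension} gives a $\Gamma_c$-bi-Lipschitz homeomorphism $J$ of
$\R^k$ such that
\[
J=h\ \text{ on }P_a(t_c-2\mu)\cup Q_a(t_c-2\mu),\qquad|J-\id|\le\delta_c^* .
\]
Here $\Gamma_c$ depends only on $K_c$, $\tilde K_c$, $k$ and $L$, and
$\delta_c^*$ can be prescribed, provided that $\delta_c$, $\eta_c^*$ and
$\varepsilon$ are small enough.

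We put $\beta_a'=J\circ\beta_a$. This is done for all $a\in A$ simultaneously,
always with the unmodified $\beta_e$. Two properties follow from the
construction.
\begin{description}
\item[(i)] If $\beta_a(w)\in P_a(t_c-2\mu)$, then $\beta_a'=\beta_a$ near $w$.
\item[(ii)] If $\beta_a(w)\in Q_a(t_c-2\mu)$, then
$\beta_a'=H^{-1}\circ\tau\circ\beta_e$ near $w$. Hence $\beta_a'$ and $\beta_e$
are $(K_c^*L^2,\,L\eta_c^*+\varepsilon)$-compatible at $w$.
\end{description}

Condition $(C_{c+1})$ for the new family follows from $(C_c)$, with
$\tilde K_{c+1}=\Gamma_c^2\tilde K_c$, if
\begin{equation}\label{deltas}
\delta_c+2L\delta_c^*\le\delta_{c+1}<\mu .
\end{equation}
To verify $(F_{c+1})$, suppose that $\psi_a(\beta_a'(w))$ is at distance less
than $t_{c+1}$ from $a$, from $b$, and from a point $e\in E_{\le c+1}$. Then
$d(a,b)<2t_0$ and $|\beta_a(w)|\le\ell_c$. By $(C_c)$ and (\ref{deltas}), both
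$\psi_a(\beta_a(w))$ and $\psi_b(\beta_b(w))$ are at distance less than
$t_{c+1}+\mu=t_c-2\mu$ from each of $a$, $b$ and $e$.

If $e\in E_{\le c}$, then (i) applies to $a$ and to $b$, and $(F_c)$ shows that
$\beta_a'$ and $\beta_b'$ are $(K_c,\eta_c)$-compatible at $w$. If
$e\in E_{c+1}$, then $e$ is the point used in the construction of both
$\beta_a'$ and $\beta_b'$. Property (ii) applies to both, and we use
transitivity. Thus $(F_{c+1})$ holds with
$K_{c+1}=\max(K_c,(K_c^*L^2)^2)$, if
\begin{equation}\label{etas}
\max\big(\eta_c,\,2(L\eta_c^*+\varepsilon)\big)\le\eta_{c+1}.
\end{equation}

\emph{The order of the choices.} The numbers $K_c$ and $K_c^*$ are determined
first, from $K_0=1$. They depend only on $k$ and $L$, and we define $K=K_m$.
This determines $\tilde K_c$ and $\Gamma_c$. We put
$\Gamma=\Gamma_0\cdots\Gamma_{m-1}$ and fix $\Lambda_0$.

Next we choose, in this order,
$\delta_m,\delta_{m-1}^*,\delta_{m-1},\dots,\delta_0^*,\delta_0=\delta$, all at
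most $\kappa/m$. We choose them so that (\ref{deltas}) holds, and so that the
second application of Lemma \ref{extension} is valid whenever $\eta_c^*$ and
$\varepsilon$ are sufficiently small. These numbers also depend only on $k$ and
$L$.

Finally, given $\eta$, we choose
$\eta_m\le\eta,\eta_{m-1}^*,\eta_{m-1},\dots,\eta_0^*,\eta_0$ and $\varepsilon$,
in this order, so small that (\ref{etas}) holds and both applications of Lemma
\ref{extension} are valid. The number $\varepsilon$ determines $r(\eta)$.

The composition $J_a$ of the $m$ corrections is $\Gamma$-bi-Lipschitz, and
$|J_a-\id|\le\kappa$. For the final family, suppose that $d(a,b)\le1$ and
$|\beta_a(w)|\le1$. Then $\psi_a(\beta_a(w))$ is within $L+1<t_m$ of each of
$a$, $b$ and $E$. By $(F_m)$, this family is a $(K,\eta)$-atlas at scale $1$.
\end{proof}

\begin{theorem}\label{chart}
Let $X$ be a metric space with approximate charts of dimension $k$ near $p$.
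Then there is a homeomorphism $G$ of an open neighbourhood of $p$ onto an open
subset of $\R^k$ such that $G$ and $G^{-1}$ are H\"older continuous with every
exponent less than one.
\end{theorem}

\begin{proof}
We use the constants of Lemma \ref{refine}. Fix
$r_1\le\min(r_0/2,\,r(\delta/\Lambda_0))$. Given $r_j\le r_1$, let $\Lambda_j$
be the largest of the numbers $\Lambda_0,\Lambda_0+1,\dots,\Lambda_0+j$ for
which $r_j\le r(\delta/\Lambda_j)$, and put $r_{j+1}=r_j/\Lambda_j$. Then
$r_j\to0$, and therefore $\Lambda_j\to\infty$.

By A4, $p$ has an open neighbourhood $A\subseteq A_0$ of diameter at most $r_1$
on which the maps $\beta_a^1=\id$ form a $(K,\delta/\Lambda_1)$-atlas at scale
$r_1$. By Lemma \ref{refine}, we obtain inductively
$(K,\delta/\Lambda_j)$-atlases $(\beta_a^j)_{a\in A}$ at the scales $r_j$, with
\[
\beta_a^{j+1}=J_a^j\circ\beta_a^j,\qquad |J_a^j-\id|\le\kappa r_{j+1}.
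\]
Each $J_a^j$ is $\Gamma$-bi-Lipschitz, so $\beta_a^j$ is
$\Gamma^j$-bi-Lipschitz.

Fix $a$, and let $w_i=(\beta_a^i)^{-1}(0)$. We have
$|\beta_a^i(w_{i+1})-\beta_a^i(w_i)|\le\kappa r_{i+1}$. Since all
$\Lambda_i\ge2\Gamma$, it follows for $i\ge j$ that
\[
|\beta_a^j(w_{i+1})-\beta_a^j(w_i)|\le\Gamma^{i-j}\kappa r_{i+1}
\le2^{j-i}\kappa r_{j+1}.
\]
Hence the sequence $w_i$ converges to a point $G(a)$, and
\begin{equation}\label{centre}
|\beta_a^j(G(a))|\le2\kappa r_{j+1}\qquad\text{for all }j .
\end{equation}

Let $a,b\in A$ and $d(a,b)\le r_j$, and put $v=\beta_a^j(G(b))$. By
(\ref{centre}) for $b$, the maps $\beta_b^j$ and $\beta_a^j$ are
$(K,\delta r_{j+1})$-compatible at $G(b)$. Hence
\begin{equation}\label{track}
d(\psi_a(v),b)\le\delta r_{j+1}+2L\kappa r_{j+1}\le\tfrac3{10}\,r_{j+1}.
\end{equation}
For $a\ne b$, put $D=d(a,b)$ and choose $j$ with $r_{j+1}<D\le r_j$. By
(\ref{track}) and A1, $7D/(10L)\le|v|\le13LD/10$. Together with (\ref{centre}),
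this gives
\[
\frac{D}{2L}\le|\beta_a^j(G(b))-\beta_a^j(G(a))|\le2LD .
\]
Therefore $D/(2L\Gamma^j)\le|G(a)-G(b)|\le2L\Gamma^jD$. Since
$\Lambda_j\to\infty$, for every $\gamma>0$ there is $C_\gamma$ such that
$2L\Gamma^j\le C_\gamma r_j^{-\gamma}\le C_\gamma D^{-\gamma}$. We conclude
that
\[
C_\gamma^{-1}d(a,b)^{1+\gamma}\le|G(a)-G(b)|\le C_\gamma\,d(a,b)^{1-\gamma}
\qquad\text{for all }a,b\in A .
\]

It remains to show that $G(A)$ is open. Fix $a\in A$, and put $s_j=r_j/L$. For
large $j$ we have $\psi_a(\bar B_{s_j})\subseteq A$, so
$F_j=\beta_a^j\circ G\circ\psi_a$ is defined and continuous on $\bar B_{s_j}$.
Apply (\ref{track}) with $b=\psi_a(u)$. By A1 it gives $|F_j(u)|\le2Lr_j$, and
then A2 gives
\[
|F_j(u)-u|\le L\big(r_{j+1}+\omega(2Lr_j)\big)=o(s_j)\qquad\text{as }j\to\infty.
\]
By (\ref{brouwer}), $\beta_a^j(G(A))\supseteq\bar B_{s_j/2}$ for large $j$. By
(\ref{centre}), this ball then contains $\beta_a^j(G(a))$ in its interior.
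Hence $G(A)$ is a neighbourhood of $G(a)$.
\end{proof}

\section{Orbits as manifolds}

In this section we prove the Main Theorem. It is the union of Theorems
\ref{manifold}, \ref{smooth} and \ref{low}. Orbits always carry the topology
$\T$.

\begin{theorem}\label{manifold}
An orbit $M$ of a family of Lipschitz flows on a locally metric space $S$ is a
finite-dimensional topological manifold if and only if its rank $k$ is finite.
In that case $\dim M=k$, and every $p\in M$ has a compact neighbourhood $Z$ in
$M$, embedded in a metric neighbourhood in $S$, and an open neighbourhood
$A\subseteq Z$ with the following properties.
\begin{description}
\item[(a)] There is a chart on $A$ which, together with its inverse, is
H\"older continuous with every exponent less than one.
\item[(b)] $Z$ is a Lipschitz image of a closed ball in $\R^k$, and there is
$C$ such that $s^k/C\le\Hm^k(Z\cap B(a,s))\le Cs^k$ for $a\in A$ and $s<1/C$.
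\item[(c)] Any two points $a,b\in A$ are joined in $Z$ by a path of length at
most $Cd(a,b)$.
\end{description}
If $S$ is second countable, so is $M$.
\end{theorem}

\begin{proof}
The rank of a finite-dimensional manifold is finite by Proposition
\ref{dimension}. If $k=0$, then $M$ is a point by Lemma \ref{jacobian}. Let
$1\le k<\infty$, and take $Z$ and $N$ as in Section 3. Theorems
\ref{approximate} and \ref{chart} give a chart as in (a) on a relatively open
subset $A$ of $Z$, with $p\in A\subseteq A_0\subseteq N$. By Proposition
\ref{open}, $A$ is $\T$-open, and this chart is a homeomorphism for $\T$.

By A3 and A1, $Z\cap B(a,s)\subseteq\psi_a(\bar B_{Ls})$ for small $s$, which
gives the upper bound in (b). The set $Z\cap B(a,s)$ contains
$\psi_a(\bar B_{s/(2L)})$, which is an $L_0$-bi-Lipschitz image of
$\rho(\bar B_{s/(2L)})$. The lower bound therefore follows from Proposition
\ref{dimension}. We may assume that the diameter of $A$ is less than $r_0/L$.
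Then $b=\psi_a(v)$ with $|v|\le Ld(a,b)$, and the path
$\lambda\mapsto\psi_a(\lambda v)$ proves (c).

Finally, a connected Hausdorff manifold that admits a continuous injection into
a second countable Hausdorff space is second countable, by the
Poincar\'e--Volterra theorem, \cite[Chapter I, \S11.7]{bourbaki}.
\end{proof}

A flow on a subcartesian space is of class $C^q$ if, in charts, it is locally
the restriction of a $C^q$ map. The next theorem shows that the manifold of
Theorem \ref{manifold} is the one found in \cite[Theorems 3 and 5]{sniatycki}
when the flows are smooth.

\begin{theorem}\label{smooth}
If $S$ is subcartesian and all flows in $\F$ are of class $C^q$,
$1\le q\le\infty$, then each orbit $M$ is a $C^q$ manifold, and its inclusion
into $S$ is a $C^q$ immersion in charts.
\end{theorem}

\begin{proof}
The rank $k$ is finite by Proposition \ref{dimension}. Read in a chart of $S$,
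a regular $k$-plot is a $C^q$ map into $\R^n$, and by (\ref{regular}) its
derivative at $0$ is injective. It therefore restricts to a $C^q$ embedding of
a small ball. By Theorem \ref{manifold} and invariance of domain, the image of
this ball is open in $M$. A $C^q$ embedding into $\R^n$ has local left inverses
of class $C^q$, so these parametrizations are $C^q$ compatible.
\end{proof}

\begin{theorem}\label{low}
An orbit of rank $k\le2$ has bi-Lipschitz charts.
\end{theorem}

\begin{proof}
Let $k=1$ or $2$. Since constant words are locally bi-Lipschitz, it suffices to
find one such chart. We use Whitney's construction of a section of a flow,
\cite{whitney}. Let $p\in M$. Since $M\ne\{p\}$, there are $\varphi\in\F$ and
an arbitrarily small $T>0$ with $\varphi_T(p)\ne p$. The function
\[
f(x)=\int_0^Td(\varphi_s(x),p)\,ds
\]
is Lipschitz near $p$. The derivative
\[
\frac{d}{dt}f(\varphi_t(x))=d(\varphi_{T+t}(x),p)-d(\varphi_t(x),p)
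\]
is bounded below by a positive constant for $(t,x)$ near $(0,p)$. Hence, for
$x$ near $p$, there is a unique small $t(x)$ such that
$\pi(x)=\varphi_{-t(x)}(x)$ satisfies $f(\pi(x))=f(p)$. The maps $t$ and $\pi$
are Lipschitz.

Let $\Sigma$ be the set of points of $N$ near $p$ at which $f=f(p)$. Since
$(t,u)\mapsto\varphi_t(\rho(u))$ is a plot and $N$ is $\T$-open, the flow keeps
points of $N$ near $p$ in $N$ for uniformly small times. Thus
$(t,y)\mapsto\varphi_t(y)$ is a bi-Lipschitz homeomorphism from a neighbourhood
of $(0,p)$ in $\R\times\Sigma$ onto a neighbourhood of $p$ in $M$, with inverse
$x\mapsto(t(x),\pi(x))$. For $k=1$, invariance of domain shows that
$t\mapsto\varphi_t(p)$ is the inverse of the required chart.

For $k=2$, the point $p$ is not isolated in $\Sigma$. Applying $\pi$ to the
paths in Theorem \ref{manifold}(c), we see that points of $\Sigma$ near $p$ are
joined in $\Sigma$ by paths of length at most a constant times their distance.
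Since $\Sigma$ is locally compact, a point $p'\ne p$ close to $p$ is joined to
$p$ by a shortest path $\gamma$ in $\Sigma$. Its subpaths are also shortest, so
$\gamma$ is bi-Lipschitz when parametrized by arc length. The map
$(t,s)\mapsto\varphi_t(\gamma(s))$ is a bi-Lipschitz embedding of an open
rectangle into $M$. Its image is open by invariance of domain.
\end{proof}

\section{Lipschitz vector fields}

We now return to the questions of Montanari and Morbidelli. The first is
answered by the following theorem, in which the family may be infinite.

\begin{theorem}\label{fields}
Each orbit $M$ of a family of locally Lipschitz vector fields on $\R^n$ is a
connected, second countable topological manifold, and its inclusion into $\R^n$
is locally an embedding. Its Hausdorff dimension in $\R^n$ equals its dimension
as a manifold. It is either open or of Lebesgue measure zero. If $n\le3$, it
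has bi-Lipschitz charts.
\end{theorem}

\begin{proof}
The rank $k$ of $M$ is at most $n$ by Proposition \ref{dimension}, so Theorem
\ref{manifold} applies. Countably many sets $Z$ cover $M$, and (b) shows that
the Hausdorff dimension of $M$ is $k$. If $k<n$, then $M$ is a null set. If
$k=n$, then by invariance of domain the inclusion is an open map, and it is
itself a chart. For $n\le3$ the remaining cases are covered by Theorem
\ref{low}.
\end{proof}

In contrast with the involutive case treated in \cite{MM}, an orbit need not be
a $C^1$ submanifold.

\begin{example}
Let $a$ and $b$ be smooth functions on $\R$ such that $a(x)>0$ and $b(x)=0$ for
$x<0$, while $a(x)=0$ and $b(x)>0$ for $x>0$. Consider the locally Lipschitz
vector fields
\[
X=\partial_x+b'(x)|y|\,\partial_z,\qquad Y=a(x)\,\partial_y
\]
on $\R^3$. Both flows preserve the function $z-b(x)|y|$. The flow of $X$
changes $x$ freely with $y$ fixed, and that of $Y$ changes $y$ freely when
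$x<0$. Hence the orbit of the origin is the surface $z=b(x)|y|$. It has no
tangent plane at the points with $x>0$ and $y=0$.
\end{example}

The second question is answered by combining Proposition \ref{open} with the
classical distance estimate for flow-invariant sets, \cite{brezis}.

\begin{theorem}\label{controls}
Let $X_1,\dots,X_l$ be locally Lipschitz vector fields on $\R^n$, and let
$c_1,\dots,c_l$ be integrable functions on $[0,T]$. Every absolutely continuous
solution of
\[
\dot\gamma(t)=\sum_{i=1}^lc_i(t)X_i(\gamma(t))
\]
lies in a single orbit of $\{X_1,\dots,X_l\}$. Thus the points reachable by
measurable controls are exactly those reachable by piecewise integral curves.
\end{theorem}

\begin{proof}
Since $[0,T]$ is connected, it suffices to show that, for $t$ near any given
$t_0$, the point $\gamma(t)$ lies in the orbit $M$ of $p=\gamma(t_0)$. Take $Z$
and $N$ as in Section 3, or $Z=N=\{p\}$ if $M$ is a point. The function
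$D(t)=\dist(\gamma(t),Z)$ is absolutely continuous, and $D(t_0)=0$.

Let $t$ be a point near $t_0$ at which $D$ and $\gamma$ are differentiable and
the equation holds. Let $y\in Z$ be a point nearest to $\gamma(t)$. Since
$|y-p|\le2|\gamma(t)-p|$, we have $y\in N$. Denoting the flow of $X_i$ by
$\varphi^i$, consider the plot
\[
z(h)=\varphi^l_{hc_l(t)}\circ\dots\circ\varphi^1_{hc_1(t)}(y)
=y+h\sum_ic_i(t)X_i(y)+o(h).
\]
As $N$ is $\T$-open, $z(h)\in Z$ for small $|h|$. If $C$ is a Lipschitz
constant of the fields near $p$, then
\[
D(t+h)\le|\gamma(t+h)-z(h)|\le D(t)+C|h|\sum_i|c_i(t)|\,D(t)+o(h).
\]
Hence $|D'|\le C\sum_i|c_i|\,D$ almost everywhere near $t_0$. By Gronwall's
inequality, $D$ vanishes near $t_0$. Since $Z$ is compact, $\gamma(t)\in Z
\subseteq M$ for these $t$.
\end{proof}

\begin{remark}
For $k\ge3$, the charts of Theorem \ref{chart} may lose a bounded factor at
each of infinitely many scales. We do not know whether orbits of such rank
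always have bi-Lipschitz charts. We have also not addressed whether the local
embeddings in Theorem \ref{fields} are locally flat.
\end{remark}

\end{document}
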